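\documentclass[12pt]{amsart}

\usepackage{amsfonts, amsthm, amsmath, amssymb, enumerate}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{property}[thm]{Property}
\newtheorem{ques}[thm]{Question}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{A Chv\'atal-type theorem for triangle factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a graph on $3k$ vertices with degree sequence $d_1\le\dots\le d_{3k}$. In 1963, Corr\'adi and Hajnal proved that $G$ has a triangle factor if $d_1\ge 2k$. Balogh, Kostochka and Treglown asked whether a much weaker condition, modeled on Chv\'atal's theorem, forces a $K_r$-factor. We answer their question for triangles and every $k$: if $d_i\ge k+i$ or $d_{3k-2i+1}\ge 3k-i$ for each $i\le k$, then $G$ has a triangle factor. Both bounds are sharp. This strengthens a recent theorem of Li and Zhang, and it extends to transitive triangles in digraphs.
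\end{abstract}

\maketitle

{\small Mathematics Subject Classification: 05C35, 05C70, 05C07.\par}

{\small Keywords: Disjoint Triangles, Triangle Factor, Degree Sequence.\par}

\section{Introduction}

We write $|G|$ and $\|G\|$ for the numbers of vertices and edges of a graph $G$, and $d_1\le\dots\le d_{|G|}$ for its degree sequence. The symbols $\overline G$ and $G\vee G'$ stand for complement and join, and $[k]=\{1,\dots,k\}$. A \emph{$K_r$-factor} is a set of disjoint copies of $K_r$ covering all vertices. If $|G|=3k$, then a vertex is \emph{high} if its degree is at least $2k$, and \emph{low} otherwise.

The starting point is the theorem of Corr\'adi and Hajnal.

\begin{thm}\cite{CH}\label{thm:CH}
Every graph with at least $3k$ vertices and minimum degree at least $2k$ has $k$ disjoint cycles.
\end{thm}

Dirac and Erd\H{o}s~\cite{DE} showed that vertices of small degree are harmless when they are sufficiently outnumbered. Kierstead, Kostochka and McConvey found a sharp form of this statement (see also~\cite{KKM2}).

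\begin{thm}\cite{KKM}\label{thm:KKM}
Let $k\ge2$. If the number of vertices of degree at least $2k$ in a graph exceeds the number of vertices of degree at most $2k-2$ by at least $3k$, then the graph has $k$ disjoint cycles.
\end{thm}

When $|G|=3k$, the cycles form a triangle factor, and the hypothesis of Theorem~\ref{thm:KKM} permits no low vertex at all. In the spanning case, compensation for low vertices has to be measured differently. Balogh, Kostochka and Treglown proposed the following measure in the preprint version of~\cite{BKT}.

\begin{ques}\cite{BKT}\label{ques:BKT}
Let $r\ge2$ and $|G|=rk$. Suppose that for each $i\in[k]$,
\[ d_i\ge (r-2)k+i\quad\mbox{or}\quad d_{rk-(r-1)i+1}\ge rk-i .\]
Must $G$ have a $K_r$-factor?
\end{ques}

A positive answer would strengthen the Hajnal--Szemer\'edi Theorem~\cite{HS}, and it is stated as a conjecture in~\cite[Conjecture~4.2]{CDKWY}. The case $r=2$ follows from Chv\'atal's theorem~\cite{Ch}. For $r\ge3$, earlier work treats the P\'osa-type special case, in which the first alternative holds for all $i<k$. Treglown~\cite{Tr} proved that case asymptotically, and Li and Zhang recently proved it exactly for triangles.

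\begin{thm}\cite{LZ}\label{thm:LZ}
Let $|G|=3k$. If $d_i\ge k+i$ for all $i<k$ and $d_{k+1}\ge 2k$, then $G$ has a triangle factor.
\end{thm}

Li and Zhang leave the triangle case of Question~\ref{ques:BKT} open. Our main result settles it.

\begin{thm}\label{thm:main}
Let $k\ge1$ and let $G$ be a graph with $|G|=3k$. If for each $i\in[k]$,
\begin{equation}\label{eq:chv}
d_i\ge k+i\quad\mbox{or}\quad d_{3k-2i+1}\ge 3k-i,
\end{equation}
then $G$ has a triangle factor.
\end{thm}

Theorem~\ref{thm:main} contains Theorem~\ref{thm:LZ}, and it also applies to graphs of minimum degree $2$. For example, take a clique on $w_1,\dots,w_{2k}$ and, for each $i\in[k]$, add a vertex adjacent to $w_1,\dots,w_{2i}$.

Two constructions from~\cite{BKT} show that both bounds in~\eqref{eq:chv} are sharp. For $j\in[k]$, join $j$ independent vertices to the same $2j-1$ vertices of $K_{3k-j}$. The second inequality in~\eqref{eq:chv} fails only for $i=j$, and by one, yet the $j$ new vertices cannot be covered by disjoint triangles. For $j<k$, take the complement of the disjoint union of $K_j\vee\overline K_{2k-2j+1}$, $K_k$ and $\overline K_{j-1}$. Now the first inequality fails only for $i=j$, and by one. There is no triangle factor, because each vertex of $K_j$ needs its own vertex of $\overline K_{j-1}$.

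One ingredient of the proof puts no restriction on the degrees of the low vertices.

\begin{thm}\label{thm:cover}
Let $|G|=3k$. If the low vertices of $G$ can be covered by disjoint triangles, each of which contains a high vertex, then $G$ has a triangle factor.
\end{thm}

The requirement of a high vertex cannot be dropped. For $k\ge4$, the complement of the disjoint union of $K_{3,2k-3}$ and $K_k$ has exactly three low vertices, and they form a triangle. In a triangle factor, every triangle would use one vertex of $K_k$ and two vertices from the same side of $K_{3,2k-3}$, which parity forbids.

The \emph{dominant degree} of a vertex $v$ in a digraph is $\max\{d^+(v),d^-(v)\}$. The next statement extends the directed version of Theorem~\ref{thm:LZ} proved in~\cite{LZ}.

\begin{cor}\label{cor:digraph}
If the dominant degrees $d_1\le\dots\le d_{3k}$ of a digraph on $3k$ vertices satisfy~\eqref{eq:chv} for each $i\in[k]$, then the digraph has $k$ disjoint transitive triangles.
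\end{cor}

The plan of our proof comes from~\cite{KKM}. There, a set of disjoint triangles is required to cover a given vertex of small degree and is optimized subject to this. It is then rearranged by passing vertices along chains of triangles, and the surplus of high vertices pays for the loss. We impose the same requirement on a growing set of low vertices, and use the chains to release vertices of very high degree (Lemma~\ref{lem:descent}). Weighted edge counts like those in Section~\ref{sec:cover} are standard in proofs of Theorem~\ref{thm:CH} and its refinements~\cite{En,Wa}. Lemma~\ref{lem:center} is essentially~\cite[Lemma~3.1]{LZ}, and triangles consisting of low vertices are also the critical configuration in~\cite{LZ}. We do not use any earlier theorem.

Section~\ref{sec:notation} fixes notation. Section~\ref{sec:cover} proves a slightly stronger form of Theorem~\ref{thm:cover}. Sections~\ref{sec:main} and~\ref{sec:digraph} contain the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:digraph}, and Section~\ref{sec:remarks} records what remains open.

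\section{Notation and Tools}\label{sec:notation}

It is easier to count non-edges. \emph{In Sections~\ref{sec:notation}--\ref{sec:main}, $F=\overline G$ has $3k$ vertices, and adjacency, neighbors and the degree $d(v)$ refer to $F$.} For disjoint sets $A$ and $B$, let $\|A,B\|$ count the edges of $F$ between them. We write $\|v,B\|$ for $\|\{v\},B\|$, and $A+v$ and $A-v$ for $A\cup\{v\}$ and $A\setminus\{v\}$.

A \emph{tile} is an independent set of three vertices in $F$, that is, a triangle of $G$. If $W$ is a set of three vertices, $v\in W$ and $y\notin W$, then $y$ \emph{can replace} $v$ when $y$ has no neighbor in $W-v$. If $W$ is a tile, then in this case so is $W-v+y$.

A vertex $v$ is \emph{$j$-light} if $d(v)\le j-1$. It is \emph{light} if it is $k$-light, and \emph{heavy} otherwise. So the heavy vertices of $F$ are the low vertices of $G$. Since $d(v)=3k-1-d_G(v)$, condition~\eqref{eq:chv} translates as follows.

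\begin{property}\label{prop:chv}
Suppose $G$ satisfies the hypothesis of Theorem~\ref{thm:main}, and let $j\in[k]$. If at least $j$ vertices of $F$ have degree at least $2k-j$, then at least $2j$ vertices are $j$-light. In particular, taking $j=k$, at most $k$ vertices are heavy.
\end{property}

For $Q\subseteq V(F)$, a \emph{$Q$-cover} is a set of disjoint tiles whose union contains $Q$, such that each tile has one or two vertices of $Q$. A vertex is \emph{$Q$-free} if it lies in no tile of some $Q$-cover. When we build a $Q$-cover, tiles that miss $Q$ are discarded without comment.

\section{Graphs whose low vertices can be covered}\label{sec:cover}

Theorem~\ref{thm:cover} is the case of the next theorem in which $Q$ is the set of all heavy vertices.

\begin{thm}\label{thm:free}
If $F$ has a $Q$-cover and every $Q$-free vertex is light, then $V(F)$ can be partitioned into tiles.
\end{thm}

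Assume throughout this section that $F$ and $Q$ form a counterexample. Call a set of disjoint tiles \emph{admissible} if it covers $Q$ and each tile has at most two vertices of $Q$. Let $m$ be the largest size of an admissible set, so $m<k$.

A \emph{frame} is a partition of $V(F)$ into $k$ triples, $m$ of which are designated and form an admissible set. One of the other triples is distinguished as the \emph{root} $R$. The vertices of $R$ are $Q$-free, and hence light. By the choice of $m$, the root is not a tile. Every triple of a frame contains a vertex outside $Q$.

\begin{lemma}\label{lem:shift}
Let $W\ne R$ be a triple of a frame, and suppose $r\in R$ can replace $v\in W$. Then $R-r+v$ is not a tile. If $v\notin Q$, then exchanging $r$ and $v$ gives a frame with root $R-r+v$.
\end{lemma}

\begin{proof}
If $W$ is designated, then $W-v+r$ is a tile with at most two vertices of $Q$, and we designate it in place of $W$. Whether or not $W$ is designated, the designated tiles now miss $R-r+v$ and cover $Q-v$. This gives the second claim. If $R-r+v$ were a tile, then adding it would give an admissible set of size $m+1$.
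\end{proof}

If the root spans exactly one edge, we call its third vertex the \emph{center}.

\begin{lemma}\label{lem:center}
Suppose the root has the single edge $bw$ and center $a$. If $W$ is another triple of the frame and $\|\{b,w\},W\|\le1$, then $\|a,W\|=3$.
\end{lemma}

\begin{proof}
By symmetry, let $\|w,W\|=0$. Suppose $v\in W$ is not adjacent to $a$. If $vb\notin E(F)$, then $w$ can replace $v$ and $\{a,b,v\}$ is a tile. If $vb\in E(F)$, then $b$ can replace $v$ and $\{a,w,v\}$ is a tile. Both contradict Lemma~\ref{lem:shift}.
\end{proof}

\begin{lemma}\label{lem:oneedge}
Some frame has a root with exactly one edge.
\end{lemma}

\begin{proof}
Choose a frame whose root $R$ spans the fewest edges, and suppose it spans at least two.

\medskip
\noindent\textbf{Case 1:} \emph{$R$ spans three edges.} At most $3(k-3)$ edges leave $R$, so some other triple $W$ has $\|R,W\|\le2$. Write $R=\{r,r',r''\}$ with $\|r,W\|=0$, and let $v\in W\setminus Q$. Since $r$ can replace $v$, the choice of $R$ makes $v$ adjacent to $r'$ and $r''$. These are all the edges between $R$ and $W$. So $r'$ can replace $v$, and the new root $\{r,r'',v\}$ spans only two edges, a contradiction.

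\medskip
\noindent\textbf{Case 2:} \emph{$R$ spans exactly two edges, $ab$ and $bc$.} We claim that every triple $W\ne R$ satisfies
\begin{equation}\label{eq:path}
\|\{a,c\},W\|+2\|b,W\|\ge4 .
\end{equation}
We may assume $\|b,W\|\le1$. Fix $v\in W\setminus Q$. By Lemma~\ref{lem:shift}, every vertex that $b$ can replace has a neighbor in $\{a,c\}$.

If $\|b,W\|=0$, then this applies to all of $W$. Moreover, $v$ is adjacent to both $a$ and $c$ by the choice of $R$, so~\eqref{eq:path} holds.

Now let $u$ be the only neighbor of $b$ in $W$. Then $u$ has a neighbor in $\{a,c\}$, say $a$. If~\eqref{eq:path} fails, then $au$ is the only edge between $\{a,c\}$ and $W$. If $v=u$, exchange $b$ and $v$; otherwise exchange $c$ and $v$. Either way the new root has just one edge, a contradiction.

Summing~\eqref{eq:path} and adding the edges inside $R$ gives $d(a)+d(c)+2d(b)\ge4(k-1)+6$. This is impossible, as $a$, $b$ and $c$ are light.
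\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Choose a frame whose root has a single edge $bw$, and another triple $W_0$ of that frame, so that $p=\|\{b,w\},W_0\|$ is as small as possible. Since $b$ and $w$ send at most $2(k-2)$ edges to the other $k-1$ triples, $p\le1$. By Lemma~\ref{lem:center}, the center $a$ is adjacent to all of $W_0$. Fix $y\in W_0\setminus Q$. Below, $W$ ranges over the $k-2$ triples other than the root and $W_0$.

\medskip
\noindent\textbf{Case 1:} $p=0$. Each of $b$ and $w$ can replace $y$. This gives two more frames that contain every $W$. Their roots have the single edge $ay$, and their centers are $w$ and $b$. In particular, $y$ is light.

Apply Lemma~\ref{lem:center} to all three frames. If $\|\{b,w\},W\|\le1$, then $\|a,W\|=3$. If $\|\{a,y\},W\|\le1$, then $\|\{b,w\},W\|=6$. So in all cases
\[ \|\{a,y\},W\|+\tfrac12\|\{b,w\},W\|\ge3 .\]
Including the edges within the root and $W_0$, we obtain
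\[ 3(k-1)\ge d(a)+d(y)+\tfrac12\bigl(d(b)+d(w)\bigr)\ge3(k-2)+5,\]
a contradiction.

\medskip
\noindent\textbf{Case 2:} $p=1$. Say $\|w,W_0\|=0$. If $yb\in E(F)$, exchange $b$ and $y$; otherwise exchange $w$ and $y$. The new root has the single edge $ay$, and its center is $w$ or $b$. Again $y$ is light.

By the choice of $p$, both $\|\{b,w\},W\|$ and $\|\{a,y\},W\|$ are positive. By Lemma~\ref{lem:center}, if one of them equals $1$, then the other is at least $3$. So their sum is at least $4$, and
\[ 4(k-1)\ge d(a)+d(y)+d(b)+d(w)\ge4(k-2)+7,\]
a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Suppose $G$ satisfies~\eqref{eq:chv} for each $i\in[k]$ and has no triangle factor. Choose a largest set $Q$ of heavy vertices such that a $Q$-cover exists and no heavy $Q$-free vertex has larger degree than a vertex of $Q$. The empty set has these properties. By Theorem~\ref{thm:free}, some $Q$-free vertex is heavy. Let $x$ be one of largest degree, and put $T=Q+x$. Every $T$-free vertex is $Q$-free, so the choice of $Q$ implies that
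\begin{equation}\label{eq:nocover}
\mbox{there is no $T$-cover.}
\end{equation}

Let $\ell=|T|$ and $i=\max\{1,\,2k-d(x)\}$. Every vertex of $T$ has degree at least $d(x)\ge2k-i$. Hence Property~\ref{prop:chv} yields
\begin{gather}
\mbox{$\ell\le k$, and at most $k-\ell$ heavy vertices lie outside $T$;}\label{eq:heavy}\\
\mbox{if $i\le j\le\ell$, then at least $2j$ vertices are $j$-light.}\label{eq:many}
\end{gather}
For $j\le k$, no $j$-light vertex belongs to $T$. Let $X$ be the set of vertices other than $x$ that are not adjacent to $x$. Then
\begin{equation}\label{eq:X}
|X|=k+i-1\quad\mbox{whenever } i\ge2 .
\end{equation}

From now on, a \emph{cover} means a $Q$-cover that avoids $x$. For a cover $\T$, let $U=U(\T)$ be the set of uncovered vertices other than $x$, and let $C=C(\T)=U\cap X$. For $W\in\T$, put $\mu(W)=|W\cap Q|$ and $t(W)=|W\cap X|$. Thus
\[ \mu(W)\in\{1,2\}\quad\mbox{and}\quad |\T|\le\sum_{W\in\T}\mu(W)=\ell-1 .\]
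If $y\in U$ can replace $v\in W\setminus Q$, then exchanging them gives a cover in which $U$ becomes $U-y+v$.

\begin{lemma}\label{lem:basic}
For every cover $\T$ and every $W\in\T$, the following hold.
\begin{enumerate}[\rm(a)]
\item $C$ is a clique.
\item $t(W)\le\mu(W)+1$, with equality only if $W\setminus Q\subseteq X$.
\item If $c\in C$, and some $y\in U-c$ can replace $v\in W\cap X$, then $cv\in E(F)$.
\item If $c,c'\in C$ are distinct and $t(W)\ge1$, then $\|\{c,c'\},W\|\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two nonadjacent vertices of $C$ would form a tile with $x$, contradicting~\eqref{eq:nocover}. This proves (a).

Part (b) is clear if $\mu(W)=2$. Suppose $W\cap Q=\{f\}$. If $X$ contained $f$ and another vertex $v$ of $W$, then using $\{x,f,v\}$ in place of $W$ would give a $T$-cover. So $t(W)\ge2$ implies $W\cap X=W-f$, which proves (b).

If (c) fails, then using $\{x,c,v\}$ and $W-v+y$ in place of $W$ gives a $T$-cover.

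For (d), suppose $\|\{c,c'\},W\|\le1$, say with $\|c',W\|=0$. Let $v\in W\cap X$. By (c), $cv\in E(F)$. Then $c$ can replace $v$, and (c) gives $c'v\in E(F)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:posa}
$i\le\ell$.
\end{lemma}

\begin{proof}
Suppose $i\ge\ell+1$, and take any cover. By~\eqref{eq:X} and Lemma~\ref{lem:basic}(b),
\[ |C|\ge k+i-1-2(\ell-1)\ge k-\ell+2 .\]
By~\eqref{eq:heavy}, $C$ contains two light vertices $c$ and $c'$. By Lemma~\ref{lem:basic}(b,d), every tile satisfies $t(W)\le\mu(W)+\frac12\|\{c,c'\},W\|$. Also, $c$ and $c'$ are adjacent to each other and to the rest of $C$. Therefore
\[ k+i-3=|X|-2\le(\ell-1)+\tfrac12\bigl(d(c)+d(c')-2\bigr)\le k+\ell-3,\]
a contradiction.
\end{proof}

The next lemma describes where a chain of exchanges that lowers the degree of an uncovered vertex must stop.

\begin{lemma}\label{lem:descent}
Let $S$ be a set that is contained in $U$ for at least one cover. Suppose that in every cover with $S\subseteq U$, each vertex of $U\setminus S$ has a neighbor in $S+x$. Let $\delta$ be the least degree of a vertex of $U\setminus S$ over all such covers, with $\delta=\infty$ if there is no such vertex. If $\delta\ge i$, then $S$ contains two $j$-light vertices, where $j=\min\{\delta,\ell\}$.
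\end{lemma}

\begin{proof}
Take a cover with $S\subseteq U$ that attains $\delta$. We claim that at most $j-1$ of its tiles contain a $j$-light vertex. This is clear if $j=\ell$. Otherwise some $z\in U\setminus S$ has $d(z)=j$. As $z$ has a neighbor in $S+x$, it has neighbors in at most $j-1$ tiles. A $j$-light vertex in any other tile could be exchanged with $z$, contrary to the definition of $\delta$. This proves the claim.

Each tile meets $Q$, so the tiles contain at most $2j-2$ vertices that are $j$-light. There are none in $U\setminus S$. By Lemma~\ref{lem:posa}, $i\le j\le\ell$, so the conclusion follows from~\eqref{eq:many}.
\end{proof}

\begin{lemma}\label{lem:start}
For some cover, $U$ contains an $i$-light vertex. Moreover, $i\ge2$.
\end{lemma}

\begin{proof}
If $C=\emptyset$ for every cover, let $S=\emptyset$. Otherwise let $S=\{c\}$, where $c\in C$ for some cover. By Lemma~\ref{lem:basic}(a), Lemma~\ref{lem:descent} applies to $S$. Since $|S|\le1$, it gives $\delta<i$, which is the first claim.

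If $i=1$, then this vertex $y$ is isolated, so $y\in C$. Repeating the argument with $S=\{y\}$ gives a cover with two isolated vertices in $C$, contradicting Lemma~\ref{lem:basic}(a).
\end{proof}

In particular, $|X|=k+i-1$ from now on.

\begin{lemma}\label{lem:release}
Let $\T$ be a cover, and let $y\in U\setminus X$ be $i$-light. Then $y$ can replace some vertex of $X\setminus Q$ in a tile of $\T$.
\end{lemma}

\begin{proof}
Suppose not. Then $t(W)\le\mu(W)$ whenever $\|y,W\|=0$. With Lemma~\ref{lem:basic}(b), this gives $t(W)\le\mu(W)+\|y,W\|$ for all $W\in\T$. Since $y$ has at most $i-2$ neighbors other than $x$,
\[ |C|\ge(k+i-1)-(\ell-1)-\bigl(i-2-\|y,C\|\bigr)=k-\ell+2+\|y,C\| .\]
By~\eqref{eq:heavy}, $C$ contains two light vertices $c$ and $c'$ that are not adjacent to $y$. We claim that every $W\in\T$ satisfies
\begin{equation}\label{eq:release}
t(W)\le\|y,W\|+\tfrac12\|\{c,c'\},W\| .
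\end{equation}

If $\|y,W\|=0$, this follows from Lemma~\ref{lem:basic}(c). If $\|y,W\|\ge1$, it follows from Lemma~\ref{lem:basic}(d), unless $t(W)=3$ and $\|y,W\|=1$. In that case $\mu(W)=2$. Let $v$ be the neighbor of $y$ in $W$, and let $u\in(W-v)\cap Q$. By Lemma~\ref{lem:basic}(c), $v$ is adjacent to $c$ and $c'$. If $uc\notin E(F)$, then using $W-u+x$ and $\{y,c,u\}$ in place of $W$ gives a $T$-cover. So $uc\in E(F)$, and likewise $uc'\in E(F)$. Thus $\|\{c,c'\},W\|\ge4$, and~\eqref{eq:release} holds.

Summing~\eqref{eq:release} and using that $C$ is a clique, we obtain
\[ k+i-3=|X|-2\le(i-2)+\tfrac12\bigl(d(c)+d(c')-2\bigr)\le k+i-4,\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:start}, there are a cover $\T$ and an $i$-light vertex $y\in U$. Put $P=C\setminus\{y\}$, and let $\gamma$ be the least degree of a vertex of $P$, with $\gamma=\infty$ if $P=\emptyset$. Choose $\T$ and $y$ so that
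\begin{enumerate}[(O1)]
\item $|P|$ is maximum;
\item subject to (O1), $y\in X$ if possible;
\item subject to (O1) and (O2), $\gamma$ is minimum.
\end{enumerate}

Let $S=P+y$. By (O1), in every cover with $S\subseteq U$, all vertices of $U\setminus S$ are adjacent to $x$. None of them is $i$-light, since otherwise Lemma~\ref{lem:release} would enlarge $P$ while leaving $y$ uncovered. So Lemma~\ref{lem:descent} applies to $S$, with $\delta\ge i$. It shows that $P\ne\emptyset$ and $\gamma<\min\{\delta,\ell\}$.

Fix $c\in P$ with $d(c)=\gamma$. Let $g=\max\{\gamma,i\}$, and let $L$ be the set of $g$-light vertices. Then $i\le g\le\min\{\delta,\ell\}$. Hence $|L|\ge2g$ by~\eqref{eq:many}, and $L\cap U\subseteq S$.

We first show:
\begin{equation}\label{eq:adjacent}
\parbox{5.3in}{If $y\notin X$, then $L\cap P=\emptyset$, and every $W\in\T$ with $\|c,W\|=0$ is disjoint from $L\cap X$.}
\end{equation}
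Indeed, let $y\notin X$. By Lemma~\ref{lem:release}, an exchange involving $y$ turns $C=P$ into $P+v$ for some $v\in X$. If $c$ were $i$-light, then the new cover, with $c$ in the role of $y$, would contradict (O2). So $g=\gamma$ and $L\cap P=\emptyset$. If $\|c,W\|=0$, then exchanging $c$ with a vertex of $W\cap L\cap X$ would contradict (O3). This proves~\eqref{eq:adjacent}.

For a set $A$ of vertices, define $\omega(A)=|A\cap X|+\frac12|A\cap L|$. We claim that
\begin{equation}\label{eq:tiles}
\omega(W)\le\mu(W)+\|\{c,y\},W\|\quad\mbox{for all } W\in\T .
\end{equation}
Let $e=\|\{c,y\},W\|$. Since $W$ meets $Q$, we have $\omega(W)\le t(W)+1$. So~\eqref{eq:tiles} holds if $t(W)=0$. Suppose $t(W)\ge1$. By Lemma~\ref{lem:basic}(c), either $\|y,W\|\ge1$ or $\|c,W\|\ge t(W)$. In particular, $e\ge1$. By Lemma~\ref{lem:basic}(b), the only case left is $e=1$ and $t(W)=\mu(W)+1$.

In that case $\|c,W\|\le1<t(W)$, so $\|y,W\|=1$ and $\|c,W\|=0$. Also $y\notin X$, by Lemma~\ref{lem:basic}(d). Since $W\setminus Q\subseteq X$, it follows from~\eqref{eq:adjacent} that $W\cap L=\emptyset$. Hence $\omega(W)=\mu(W)+1$, and~\eqref{eq:tiles} is proved.

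Next,
\begin{equation}\label{eq:rest}
\omega(\{v\})\le\|v,\{c,y\}\|\quad\mbox{for all } v\in U\setminus\{c,y\}.
\end{equation}
If $v\notin P$, then $\omega(\{v\})=0$. If $v\in P$, then $v$ is adjacent to $c$. In addition, either $y\in X$ and $v$ is adjacent to $y$, or $v\notin L$ by~\eqref{eq:adjacent}. This proves~\eqref{eq:rest}.

Let $\varepsilon=|\{c,y\}\cap X|$. If $\varepsilon=1$, then $xy\in E(F)$, and if $\varepsilon=2$, then $cy\in E(F)$. So the edges inside $\{x,c,y\}$ contribute at least $\varepsilon$ to $d(c)+d(y)$. Put $A=V(F)\setminus\{x,c,y\}$. Summing~\eqref{eq:tiles} and~\eqref{eq:rest} gives
\[ \omega(A)\le(\ell-1)+\gamma+(i-1)-\varepsilon .\]

On the other hand, $|A\cap X|=k+i-1-\varepsilon$. If $\gamma\ge i$, then $c\notin L$ and $|A\cap L|\ge2\gamma-1$. If $\gamma<i$, then $|A\cap L|\ge2i-2\ge2\gamma$. Therefore
\[ \omega(A)\ge(k+i-1-\varepsilon)+\gamma-\tfrac12 .\]
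The two bounds give $\ell\ge k+\frac12$, contradicting~\eqref{eq:heavy}.
\end{proof}

\section{Proof of Corollary~\ref{cor:digraph}}\label{sec:digraph}

We use an ordering argument of Aboulker, Oijid, Petit, Rocton and Simon~\cite{AOPRS}, which was applied to factors in~\cite{CDKWY}. Let $D$ be the digraph. Given a linear order of $V(D)$, let $G$ be the graph whose edges are the pairs joined by a forward arc of $D$. Choose the order so that $\|G\|$ is maximum.

Moving a vertex $v$ to the first or last position changes only edges at $v$, and gives $v$ degree $d^+(v)$ or $d^-(v)$, respectively. Hence $d_G(v)\ge\max\{d^+(v),d^-(v)\}$ for every $v$. So $G$ satisfies~\eqref{eq:chv} for each $i\in[k]$, and by Theorem~\ref{thm:main} it has a triangle factor. Each triangle of $G$ corresponds to three forward arcs of $D$, and these form a transitive triangle. \qed

\section{Concluding remarks}\label{sec:remarks}

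\begin{remark}
Our proof does not settle Question~\ref{ques:BKT} for $r\ge4$. A natural first step would be to extend Theorem~\ref{thm:cover}. Suppose $|G|=rk$, and the vertices of degree less than $(r-1)k$ can be covered by disjoint copies of $K_r$, each containing at most two of them. Must $G$ have a $K_r$-factor? For $r\ge3$, the number two cannot be raised, as the complement of the disjoint union of $K_{3,2k-3}$ and $r-2$ copies of $K_k$ shows for $k\ge4$.
\end{remark}

\begin{remark}
Chv\'atal's condition is best possible in a strong sense: every degree sequence that violates it is dominated by the degree sequence of a non-Hamiltonian graph. We have shown only that~\eqref{eq:chv} is sharp at each index. Which degree sequences are not dominated by that of any graph without a triangle factor?
\end{remark}

\end{document}
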